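\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}_\tau^\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Nonlinear stability of fractional time stepping:\\
a discrete Gr\"onwall inequality without complete positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
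We characterize the discretizations of the Caputo derivative that obey a pointwise Gr\"onwall inequality for nonlinear dissipative systems in Hilbert spaces.
The inequality, with the Mittag--Leffler weights of the continuous problem, holds if and only if the generating function of the scheme has positive real part on the unit circle away from $1$.
This is a fractional counterpart of Dahlquist's equivalence between linear and nonlinear stability.
It requires no complete positivity, no Lipschitz bound and no stepsize restriction, and the mesh may be uniform or graded with any exponent.
The criterion holds for the L2 formulas and fractional BDF2 at every order $\alpha\in(0,1)$, and for fractional BDF3--BDF6 exactly below explicit thresholds in $\alpha$.
We prove the same inequality for strongly damping, algebraically stable Runge--Kutta convolution quadratures, including Radau IIA of every order.
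The applications are Mittag--Leffler contractivity and decay-preserving error estimates of arbitrarily high order for monotone subdiffusion equations.
\end{abstract}

\section{Introduction}

A dissipative time-fractional equation forgets its initial data, and every later perturbation, at an algebraic rate \cite{VZ}.
A method intended for long computations should do the same, however stiff or nonlinear the equation is.
For ordinary differential equations, nonlinear stability was understood in the 1970s.
Dahlquist \cite{Dahlquist} proved that A-stability, a property of the scalar test equation, makes a one-leg method stable for all monotone nonlinear problems. Algebraic stability plays the same role for Runge--Kutta methods \cite{HW}.
The purpose of this paper is to prove the corresponding theorems, with the correct decay, for equations with a Caputo derivative.

Our continuous model is posed in a real Hilbert space $H$:
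\begin{equation}\label{eq:model}
 D_0^\alpha u+F(t,u)=0,\qquad
 \ip{F(t,v)-F(t,w)}{v-w}\ge\lambda\|v-w\|^2,
\end{equation}
where $0<\alpha<1$ and $\lambda\ge0$.
If a force of size $f(t)$ is added, the resulting change $u$ of the solution satisfies
$\ip{D_0^\alpha u}{u}+\lambda\|u\|^2\le f\|u\|$.
The norm inequality $\|u\|D_0^\alpha\|u\|\le\ip{D_0^\alpha u}{u}$ (see \cite{VZ}) and scalar comparison give
\begin{equation}\label{eq:cont}
 \|u(t)\|\le E_\alpha(-\lambda t^\alpha)\|u(0)\|+\int_0^t\varrho_\lambda(t-s)f(s)\,ds,
 \qquad \varrho_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).
\end{equation}
On a grid $0=t_0<t_1<\dots<t_N$, the same computation leads to
\begin{equation}\label{eq:ineq}
 \ip{\cD u_n}{u_n}+\lambda\|u_n\|^2\le f_n\|u_n\|+h_n,\qquad
 \cD u_n:=\sum_{j=1}^n c^n_{n-j}(u_j-u_{j-1}),
\end{equation}
with $f_n,h_n\ge0$. The extra term $h_n$ allows for absorbing sets and for forces measured in weaker norms.
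We ask for which schemes \eqref{eq:ineq} implies the analogue of \eqref{eq:cont}.

The established discrete Gr\"onwall inequalities assume that $c^n_{n-j}$ is positive and increases with $j$, so that the scheme is completely positive. The norm inequality and the comparison principle then survive discretization.
This is the setting of the growth estimates of Liao, McLean and Zhang \cite{LMZ} and of the dissipative estimates of Feng, Li, Liu and Tang \cite{FLLT}.
The work closest to ours is that of Li, Liu and Zhang \cite{LLZ}. They recovered the weights in \eqref{eq:cont} for completely positive schemes on quasi-uniform meshes with $\lambda\tau^\alpha\le1$, by bounding each entry of the scalar resolvent.

The standard high-order schemes are not completely positive in general, and less is known about them.
Positivity of a quadrature yields nonlinear stability in $\ell^2$ in time \cite{Nevanlinna}; see \cite{BL} for Runge--Kutta coercivity.
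It does not directly yield \eqref{eq:cont}, since the energy space $H^{\alpha/2}(0,T)$ contains unbounded functions.
Eggermont and Lubich \cite{EL} passed from $\ell^2$ stability to uniform error bounds for nonlinear convolution equations through the $L^p$ theory of the linearized equation.
Wang, Xiao and Zou \cite{WXZ} proved algebraic contractivity for the L1 and Gr\"unwald--Letnikov schemes, and for some high-order schemes under additional conditions.
On uniform meshes, Lipschitz nonlinearities are treated in \cite{JLZ} and small perturbations of linear systems in \cite{WZ}.
For L2 formulas on nonuniform meshes, error estimates for linear or semilinear equations follow from inverse monotonicity or from recombining the coefficients \cite{K21,K24,KW,QWWY}.
Kopteva \cite{K24} points out that, for her L2 operator, even the inverse monotonicity of $\cD+\lambda$ with $\lambda>0$ is unclear.

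We show that the signs of the leading weights are irrelevant.
Let $b(\zeta)$ be the generating function of the scheme on a uniform mesh.
Under the consistency and mesh assumptions of Section~\ref{sec:main}, inequality \eqref{eq:ineq} implies the discrete form of \eqref{eq:cont}, up to a constant factor, if and only if
\begin{equation}\label{eq:P}
 \re b(e^{\ii\theta})>0\qquad\text{for }0<|\theta|\le\pi.
\end{equation}
This is a strict form of A-stability.
The constant does not depend on $H$, $\lambda$, $N$ or the size of the steps.
To our knowledge the result is new already for fractional BDF2 on a uniform mesh.

The proof bounds each entry of the resolvent of $\cD+\cA_n$ for arbitrary accretive operators $\cA_n$.
The entrywise point of view and the use of supersolutions come from \cite{LLZ}.
Since we have no comparison principle, we use the quotient of an adjoint and a forward supersolution as a weight in the energy method.
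This combines Maz'ya's positivity with a fundamental solution as weight \cite{Mazya} and the identity behind the general relative entropy method \cite{MMP}.
A commutator argument in the spirit of Jaffard \cite{Jaffard} then raises a small amount of decay to the full Mittag--Leffler rate.

As an application we obtain decay-preserving error estimates of order $q+1-\alpha$, for every $q\ge1$, for the nonlinear problem \eqref{eq:model} on graded meshes.
For $q=2$ they give the L2 version of the two-term estimate of \cite{LLZ}, which was motivated by a conjecture in \cite{ZZZ}. They also cover coarse meshes. Both cases were left open in \cite{LLZ}.

Section~\ref{sec:setup} fixes the notation and reduces \eqref{eq:ineq} to a linear problem.
Section~\ref{sec:main} states the main results and derives them from a weighted positivity property, which is proved in Section~\ref{sec:positivity}.
Section~\ref{sec:schemes} treats the standard schemes, and Section~\ref{sec:appl} contains the applications.

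\section{Preliminaries and problem setup}\label{sec:setup}

\subsection{The continuous response kernel}

Let $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $g_\beta(t)=0$ otherwise, so that $D_0^\alpha u=g_{1-\alpha}*u'$.
The Mittag--Leffler functions are $E_{\alpha,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$ and $E_\alpha=E_{\alpha,1}$.
For fixed $\lambda\ge0$ put
\[
 \phi_\beta(t):=t^{\alpha-1}(1+\lambda t^\alpha)^{-\beta},\qquad 0\le\beta\le2.
\]
We write $X\asymp Y$ if $cY\le X\le CY$; constants never depend on $\lambda$.
We use the classical facts (for the first, see \cite[Lemma 2.1]{LLZ})
\begin{equation}\label{eq:ML}
 \varrho_\lambda\asymp\phi_2,\qquad
 (\varrho_\lambda*g_{1-\alpha})(t)=E_\alpha(-\lambda t^\alpha)=1-\lambda\int_0^t\varrho_\lambda(s)\,ds .
\end{equation}
Each $\phi_\beta$ is decreasing, and $\phi_\beta(t/3)\le C\phi_\beta(t)$. The substitution $x=s^\alpha$ gives
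\begin{equation}\label{eq:phiint}
 \int_0^t\phi_\beta\le C_\beta\,t^\alpha(1+\lambda t^\alpha)^{-\min\{\beta,1\}}\quad(\beta\ne1),
 \qquad \int_0^t\phi_2=\alpha^{-1}t\phi_1(t).
\end{equation}

\subsection{Time discretization and its symbol}

Set $\tau_j=t_j-t_{j-1}$ and $I_j=[t_{j-1},t_j]$. For $1\le m\le n\le N$ define
\[
 d_{n,m}:=t_n-t_{m-1},\qquad
 \bar\tau_{n,m}:=\frac{d_{n,m}}{n-m+1},\qquad
 Q^\lambda_{n,m}:=\int_{I_m}\varrho_\lambda(t_n-s)\,ds .
\]
For $s\in I_j$ we have $t_n-s\le d_{n,j}$ and $s-t_{m-1}\le d_{j,m}$. Hence, for nonincreasing $\varphi_1,\varphi_2\ge0$,
\begin{equation}\label{eq:sumint}
 \sum_{j=m}^n\tau_j\,\varphi_1(d_{n,j})\,\varphi_2(d_{j,m})\le(\varphi_1*\varphi_2)(d_{n,m}).
\end{equation}

Let $B$ be the lower triangular matrix with $B_{n,n}=c^n_0$ and $B_{n,j}=c^n_{n-j}-c^n_{n-j-1}$ for $1\le j<n$. Then
\[
 \cD u_n=(Bu)_n-c^n_{n-1}u_0 .
\]
A \emph{block} is a set of consecutive indices in $\{1,\dots,N\}$.
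Restriction to a block commutes with products and inverses of lower triangular matrices.

\begin{definition}
A real power series $b(\zeta)=\sum_{k\ge0}b_k\zeta^k$ is an \emph{admissible symbol} if
\[
 b_0>0,\qquad \sum_{k\ge0}b_k=0,\qquad b_k=\frac{k^{-1-\alpha}}{\Gamma(-\alpha)}+O(k^{-2-\alpha}).
\]
Its \emph{convolution scheme} on a uniform mesh is given by $B_{n,j}=\tau^{-\alpha}b_{n-j}$.
\end{definition}

Admissibility expresses consistency, and any finite number of the $b_k$, $k\ge1$, may be positive.
The coefficients of $(1-\zeta)^\alpha$ have the same expansion. Therefore
\begin{equation}\label{eq:Lip}
 b(\zeta)-(1-\zeta)^\alpha\ \text{ is Lipschitz on }|\zeta|\le1\text{ and vanishes at }\zeta=1 .
\end{equation}

\subsection{The discrete problem and its resolvent representation}

Assume $c_0^n>0$. Let $\cA=\operatorname{diag}(\cA_1,\dots,\cA_N)$, where the $\cA_n$ are bounded linear operators on $H$ with
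\begin{equation}\label{eq:accretive}
 \ip{\cA_nx}{x}\ge\lambda\|x\|^2,\qquad x\in H.
\end{equation}
They need not be symmetric, need not commute, and may have arbitrarily large norms.
By the Lax--Milgram lemma the \emph{resolvent} $G:=(B+\cA)^{-1}$ exists. It is a lower triangular matrix of operators, and $\|G_{n,n}\|\le(c_0^n+\lambda)^{-1}$.
When $\cA_n\equiv\lambda$, the matrix $\lambda G$ is the resolvent kernel studied in \cite{LLZ}.

\begin{lemma}\label{lem:linearize}
Suppose that \eqref{eq:ineq} holds with $h_n=0$ and $u_n\ne0$ for $1\le n\le N$.
Then there are operators satisfying \eqref{eq:accretive} such that
\[
 u_n=\sum_{m=1}^nG_{n,m}\Bigl(c^m_{m-1}u_0+f_m\frac{u_m}{\|u_m\|}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $f_nu_n/\|u_n\|-\cD u_n=\kappa u_n+z$ with $z\perp u_n$. By \eqref{eq:ineq}, $\kappa\ge\lambda$. Define
\[
 \cA_nx=\kappa x+\|u_n\|^{-2}\bigl(\ip{x}{u_n}z-\ip{x}{z}u_n\bigr).
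\]
The second term is skew-symmetric, so \eqref{eq:accretive} holds. Moreover $\cD u_n+\cA_nu_n=f_nu_n/\|u_n\|$.
\end{proof}

\section{Resolvent estimates and the Gr\"onwall inequality}\label{sec:main}

\subsection{Assumptions and main results}

Let $\ell_{n,j}=\tau_j^{-1}\int_{I_j}g_{1-\alpha}(t_n-s)\,ds$ denote the L1 weights.

\begin{assumption}\label{ass}
For a constant $K\ge1$ the following hold.
\begin{enumerate}
\item[(i)] \textbf{Mesh condition.} $K^{-1}\le\tau_n/\tau_{n-1}\le K$ for $n\ge2$, and $\tau_j\le K\bar\tau_{n,m}$ whenever $m\le j\le n$.
\item[(ii)] \textbf{Kernel bounds.} $c_0^n\ge K^{-1}\tau_n^{-\alpha}$, and $|c^n_{n-j}-\ell_{n,j}|\le K\tau_jd_{n,j}^{-1-\alpha}$ whenever $j\le n$.
\end{enumerate}
\end{assumption}

Condition (i) holds for quasi-uniform meshes. It also holds for every graded mesh $t_n=T(n/N)^r$ with $r\ge1$, since there $\tau_j\le rt_n/n\le r\bar\tau_{n,m}$.

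\begin{definition}
Let $b$ be an admissible symbol and $\delta>0$. A block is \emph{$\delta$-regular} if, whenever the indices involved belong to it,
\begin{gather}
 |\tau_n/\tau_{n-1}-1|\le\delta,\qquad |\tau_n^\alpha B_{n,j}-b_{n-j}|\le\delta\quad(j\le n),\label{eq:reg1}\\
 -B_{n,j}\ge K^{-1}\tau_jd_{n,j}^{-1-\alpha}\qquad(n-j\ge K).\label{eq:reg2}
\end{gather}
The discretization is \emph{$(\delta,n_0)$-regular} if $\{1,\dots,N\}$ splits into at most $n_0$ blocks, each of which is $\delta$-regular or a single index.
\end{definition}

The convolution scheme of $b$ satisfies Assumption~\ref{ass} with some $K=K(b)$, and it is $(\delta,1)$-regular for every $\delta$.
On a graded mesh, the formulas of Section~\ref{subsec:interp} are $(\delta,n_0)$-regular for every $\delta$, with $n_0$ independent of $N$ and $T$.

\begin{theorem}[Resolvent estimate]\label{thm:res}
Let $b$ be an admissible symbol satisfying \eqref{eq:P}, and let $K\ge1$.
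There is $\delta=\delta(b,K)>0$ with the following property.
If Assumption~\ref{ass} holds and the discretization is $(\delta,n_0)$-regular, then for all $\lambda\ge0$ and all operators satisfying \eqref{eq:accretive},
\[
 \|G_{n,m}\|\le C\,Q^\lambda_{n,m},\qquad 1\le m\le n\le N,
\]
where $C$ depends only on $b$, $K$ and $n_0$.
\end{theorem}

\begin{theorem}[Gr\"onwall inequality]\label{thm:gron}
Under the hypotheses of Theorem~\ref{thm:res} there is $C_*=C_*(b,K,n_0)$ such that, in every real Hilbert space and for every $\lambda\ge0$, inequality \eqref{eq:ineq} for $1\le n\le N$ implies
\begin{equation}\label{eq:gron}
 \|u_n\|\le C_*\Biggl(E_\alpha(-\lambda t_n^\alpha)\|u_0\|+\sum_{m=1}^nQ^\lambda_{n,m}f_m
 +\Bigl(\sum_{m=1}^nQ^\lambda_{n,m}h_m\Bigr)^{1/2}\Biggr).
\end{equation}
\end{theorem}

For $h=0$, the bracket in \eqref{eq:gron} is exactly the continuous bound \eqref{eq:cont} with piecewise constant $f$.

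\begin{theorem}[Necessity]\label{thm:nec}
Let $b$ be admissible. Consider a family of discretizations with $c_0^n>0$ which, for every $\delta>0$, contains one with a $\delta$-regular block of length at least $1/\delta$.
Suppose that, for $H=\R^2$ and $\lambda=0$, \eqref{eq:ineq} implies \eqref{eq:gron} with one constant $C_*$ for the whole family. Then \eqref{eq:P} holds.
\end{theorem}

Thus \eqref{eq:P} is necessary and sufficient for convolution schemes on uniform meshes, and for the formulas of Section~\ref{subsec:interp} on graded meshes with any fixed exponent.

\subsection{The equations for the discrete resolvent}

This subsection uses only Assumption~\ref{ass}. For $j<n$, condition (i) gives $t_n-t_j\asymp d_{n,j}$, and then (ii) gives
\begin{equation}\label{eq:cg}
 |c^n_{n-j}-g_{1-\alpha}(t_n-s)|\le C\tau_jd_{n,j}^{-1-\alpha},\qquad s\in I_j .
\end{equation}
Consequently
\begin{equation}\label{eq:size}
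 |B_{n,j}|\le C\tau_jd_{n,j}^{-1-\alpha},\qquad |c^n_{n-1}|\le Ct_n^{-\alpha},\qquad
 \|G_{n,n}\|\le C\tau_n\phi_1(\tau_n).
\end{equation}
For the first bound, use \eqref{eq:cg} at $s=t_j$ on $I_j$ and $I_{j+1}$ if $j\le n-2$. The two remaining entries are $O(\tau_n^{-\alpha})$.

We need two identities in which $\cA$ does not appear. Block inversion gives
\begin{equation}\label{eq:split}
 G_{n,m}=-\sum_{m\le j\le l<i\le n}G_{n,i}B_{i,j}G_{j,m},\qquad m\le l<n .
\end{equation}
The matrix $\mathsf t=\operatorname{diag}(t_n)$ commutes with $\cA$, so $\mathsf tG-G\mathsf t=G(B\mathsf t-\mathsf tB)G$.
By \eqref{eq:size}, for $m<n$ and $e\in H$,
\begin{equation}\label{eq:comm}
 d_{n,m}\|G_{n,m}e\|\le C\sum_{m\le j<i\le n}\|G_{n,i}\|\,d_{i,j}^{-\alpha}\,\tau_j\|G_{j,m}e\| .
\end{equation}

We say that $\mathrm E(\beta)$ holds on a block if $\|G_{n,m}\|\le C\tau_m\phi_\beta(d_{n,m})$ for all $m<n$ in the block.
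For $\beta\le1$ this bound also holds for $m=n$, by \eqref{eq:size}.
In the next two lemmas the new constant depends only on the old ones and on $\alpha$, $\beta$, $K$.

\begin{lemma}\label{lem:glue}
If $\mathrm E(1/2)$ holds on two adjacent blocks, then it holds on their union.
\end{lemma}

\begin{proof}
Let $l$ be the last index of the first block, let $m\le l<n$, and write $\phi=\phi_{1/2}$ and $d=d_{n,m}$.
By \eqref{eq:split}, \eqref{eq:size} and monotonicity,
\[
 \|G_{n,m}\|\le C\tau_m\int_{t_l}^{t_n}\!\int_{t_{m-1}}^{t_l}\phi(t_n-s)\,(s-s')^{-1-\alpha}\,\phi(s'-t_{m-1})\,ds'\,ds .
\]
The three arguments add up to $d$, and $\phi(t)\le t^{\alpha-1}$.
By \eqref{eq:phiint}, the region $s-s'\ge d/3$ contributes at most $Cd^{-1}\int_0^d\phi\le C\phi(d)$ to the integral.
The region $t_n-s\ge d/3$ contributes at most
\[
 C\phi(d)\int_{t_{m-1}}^{t_l}(t_l-s')^{-\alpha}(s'-t_{m-1})^{\alpha-1}\,ds'\le C\phi(d).
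\]
The region $s'-t_{m-1}\ge d/3$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $\beta\in(0,2)\setminus\{1\}$ and $\beta'=\min\{\beta,1\}$. On any block, $\mathrm E(\beta)$ implies $\mathrm E(2\beta')$.
\end{lemma}

\begin{proof}
Fix $m<n$ and put $d=d_{n,m}$ and $x=1+\lambda d^\alpha$. By \eqref{eq:sumint} and \eqref{eq:phiint},
\begin{equation}\label{eq:rowcol}
 \sum_{i=m}^n\|G_{n,i}\|\le Cd^\alpha x^{-\beta'},\qquad
 \sum_{j=m}^n\tau_j\|G_{j,m}\|\le C\tau_md^\alpha x^{-\beta'} .
\end{equation}
The diagonal terms are covered by \eqref{eq:size}, because $t\phi_1(t)$ increases.
In each term of \eqref{eq:comm}, one of $d_{n,i}$, $d_{i,j}$, $d_{j,m}$ is at least $d/3$.
By \eqref{eq:rowcol}, the terms with $d_{i,j}\ge d/3$ sum to at most $C\tau_md^\alpha x^{-2\beta'}$ when $\|e\|=1$.

If $d_{i,j}<d/3\le d_{n,i}$, then $i<n$, since $d_{i,j}\ge\tau_i$. Summing over these $i$ gives
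\[
 \sum_i\|G_{n,i}\|d_{i,j}^{-\alpha}\le C\phi_\beta(d)\,d^{1-\alpha}=Cx^{-\beta}.
\]
If $d_{i,j}<d/3\le d_{j,m}$, then $j>m$, and in the same way $\sum_jd_{i,j}^{-\alpha}\tau_j\|G_{j,m}\|\le C\tau_mx^{-\beta}$.
By \eqref{eq:rowcol}, these two groups contribute at most $C\tau_md^\alpha x^{-\beta-\beta'}$.
Division by $d$ finishes the proof.
\end{proof}

\subsection{Weighted positivity and the Gr\"onwall inequality}

The following lemma takes the place of the comparison principle. Section~\ref{sec:positivity} is devoted to its proof.

\begin{lemma}[Weighted positivity]\label{lem:pos}
Assume \eqref{eq:P} and Assumption~\ref{ass}. There are $\delta>0$ and an integer $J$ with the following property.
If $m\le p$ and $[m-J,p+J]$ is a $\delta$-regular block, then there are weights
\[
 \mu_n\asymp\tau_n\,d_{p,n}^{\alpha-1}\,d_{n,m}^{1-\alpha},\qquad m\le n\le p,
\]
such that every $H$-valued sequence $u$ supported in $[m,p]$ satisfies
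\begin{equation}\label{eq:pos}
 \sum_{n=m}^p\mu_n\ip{(Bu)_n}{u_n}\ge c\,d_{p,m}^{1-\alpha}\|u_p\|^2 .
\end{equation}
The numbers $\delta$, $J$ and all constants depend only on $b$ and $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Take $\delta$ and $J$ from Lemma~\ref{lem:pos}. The \emph{core} of a regular block is what remains after $J$ indices are removed from each end.
Let $m\le p$ lie in one core, let $\|e\|=1$, and put $d=d_{p,m}$.
Set $u_n=G_{n,m}e$ for $m\le n\le p$ and $u_n=0$ otherwise.
Then $(Bu)_n+\cA_nu_n=\delta_{n,m}e$ on $[m,p]$, and $\|u_m\|\le C\tau_m^\alpha$.
Taking the inner product with $\mu_nu_n$ and summing gives
\[
 c\,d^{1-\alpha}\|u_p\|^2+\lambda\sum_{n=m}^p\mu_n\|u_n\|^2\le\mu_m\|u_m\|\le C\tau_m^2d^{\alpha-1}.
\]
The first term shows that
\begin{equation}\label{eq:E0}
 \|G_{p,m}\|\le C\tau_md_{p,m}^{\alpha-1}.
\end{equation}
Suppose $\lambda>0$. Since $d_{p,n}\le d$, the second term gives $\lambda\sum_n\tau_nd_{n,m}^{1-\alpha}\|u_n\|^2\le C\tau_m^2$.
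The Cauchy--Schwarz inequality and \eqref{eq:sumint} then yield
\[
 \sum_{j=m}^p\tau_j\|G_{j,m}e\|\le C\tau_m(d^\alpha/\lambda)^{1/2}.
\]
By \eqref{eq:E0} and \eqref{eq:sumint}, $\sum_{i=j}^p\|G_{p,i}\|d_{i,j}^{-\alpha}\le C$ for each $j\in[m,p]$.
For $m<p$, \eqref{eq:comm} therefore gives $\|G_{p,m}\|\le C\tau_md^{\alpha-1}(\lambda d^\alpha)^{-1/2}$.
Together with \eqref{eq:E0}, this proves $\mathrm E(1/2)$ on each core, for all $\lambda\ge0$.

The set $\{1,\dots,N\}$ consists of at most $(2J+1)n_0$ cores and single indices.
By Lemma~\ref{lem:glue}, $\mathrm E(1/2)$ holds on all of it, and hence so does $\mathrm E(1/3)$.
Lemma~\ref{lem:boot} gives in turn $\mathrm E(2/3)$, $\mathrm E(4/3)$ and $\mathrm E(2)$.
Finally, \eqref{eq:ML} and \eqref{eq:phiint} give $\tau_m\phi_2(d_{n,m})\le CQ^\lambda_{n,m}$ and $\tau_n\phi_1(\tau_n)\le CQ^\lambda_{n,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gron}]
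Let $\rho>0$ and $\tilde u_n=(u_n,\rho)\in H\oplus\R$. Then $\|\tilde u_n\|\ge\rho$, and
\[
 \ip{\cD\tilde u_n}{\tilde u_n}+\lambda\|\tilde u_n\|^2\le(f_n+h_n/\rho+\lambda\rho)\|\tilde u_n\| .
\]
Lemma~\ref{lem:linearize}, Theorem~\ref{thm:res} and \eqref{eq:size} give
\[
 \|u_n\|\le C\sum_{m=1}^nQ^\lambda_{n,m}\bigl(t_m^{-\alpha}(\|u_0\|+\rho)+f_m+h_m/\rho+\lambda\rho\bigr).
\]
By \eqref{eq:ML}, $\sum_mQ^\lambda_{n,m}t_m^{-\alpha}\le\Gamma(1-\alpha)E_\alpha(-\lambda t_n^\alpha)$ and $\lambda\sum_mQ^\lambda_{n,m}\le1$.
The terms containing $\rho$ are thus bounded by $C(\rho+\rho^{-1}\sum_mQ^\lambda_{n,m}h_m)$. Take the infimum over $\rho$.
\end{proof}

The growth estimate of \cite{LMZ} also extends to these schemes.

\begin{corollary}\label{cor:growth}
Under the hypotheses of Theorem~\ref{thm:res}, let \eqref{eq:ineq} hold with $\lambda=-\Lambda<0$, and suppose that $2C_*\Lambda\max_j\tau_j^\alpha\le\Gamma(1+\alpha)$.
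Let $Y_n$ be the right side of \eqref{eq:gron} with $\lambda=0$. Then
$\|u_n\|\le2E_\alpha(2KC_*\Lambda t_n^\alpha)\max_{m\le n}Y_m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:gron} with $\lambda=0$ and forcing $f_n+\Lambda\|u_n\|$. Absorbing the diagonal term gives
$\|u_n\|\le2Y_n+2C_*\Lambda\sum_{m<n}Q^0_{n,m}\|u_m\|$.
The increasing function $Z(t)=E_\alpha(2KC_*\Lambda t^\alpha)$ satisfies $Z=1+2KC_*\Lambda\,g_\alpha*Z$.
Since $Q^0_{n,m}\le KQ^0_{n,m+1}$, we have $\sum_{m<n}Q^0_{n,m}Z(t_m)\le K(g_\alpha*Z)(t_n)$. The claim follows by induction.
\end{proof}

\subsection{Necessity of the symbol condition}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose that $z:=-b(\zeta_0)$ has $\re z\ge0$ for some $\zeta_0\ne1$ on the unit circle. Identify $\R^2$ with $\C$.
Let $m$ be the first index of a $\delta$-regular block of length at least $1/\delta$, and solve
\[
 \cD u_n+\tau_m^{-\alpha}zu_n=\tau_m^{-\alpha}\delta_{n,m},\qquad u_0=0 .
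\]
Then \eqref{eq:ineq} holds with $\lambda=0$, $h=0$ and $f_n=\tau_m^{-\alpha}\delta_{n,m}$. Hence $|u_{m+k}|\le C_*\tau_m^{-\alpha}Q^0_{m+k,m}$.
Fix $k$ and let $\delta\to0$. By \eqref{eq:reg1}, $u_{m+k}$ tends to the $k$th Taylor coefficient of $1/(b+z)$. That coefficient is therefore bounded by $C(k+1)^{\alpha-1}$.
It follows that
\[
 1\le C(1-\rho)^{-\alpha}\,|b(\rho\zeta_0)-b(\zeta_0)|,\qquad0<\rho<1 .
\]
By \eqref{eq:Lip}, the right side is $O((1-\rho)^{1-\alpha})$ as $\rho\to1$, which is a contradiction.
\end{proof}

\section{Proof of the weighted positivity}\label{sec:positivity}

Throughout this section \eqref{eq:P} and Assumption~\ref{ass} hold, and constants depend only on $b$, $K$ and the parameters named.
We first record that the scalar matrix $P:=B^{-1}$ resembles the Abel kernel away from the diagonal. Near the diagonal its entries may be negative.
The proof is in Appendix~\ref{app}.

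\begin{lemma}\label{lem:P}
There is $C_0$ such that, for every $\varepsilon\in(0,\frac12]$, there are $J_\varepsilon$ and $\delta_\varepsilon>0$ for which, on every $\delta_\varepsilon$-regular block,
\[
 \Bigl|\frac{P_{n,m}}{\tau_mg_\alpha(d_{n,m})}\Bigr|\le C_0\quad(m\le n),\qquad
 \Bigl|\frac{P_{n,m}}{\tau_mg_\alpha(d_{n,m})}-1\Bigr|\le\varepsilon\quad(n-m\ge J_\varepsilon).
\]
\end{lemma}

\subsection{Forward and adjoint supersolutions}

We take a column and a row of $P$ whose diagonal entries lie well outside $[m,p]$, and cut off the parts near the diagonal.

\begin{lemma}\label{lem:super}
Let $L\ge K$ be an integer and let $\varepsilon>0$. There are $J>L$ and $\delta\in(0,\varepsilon]$ with the following property.
If $m\le p$ and $[m-J,p+J]$ is $\delta$-regular, then there are sequences $\psi$ and $w$, positive on $\mathcal I=[m-L,p+L]$ and zero elsewhere, such that
\begin{enumerate}
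\item[(a)] $|\psi_n/\psi_{n-1}-1|\le\varepsilon$ and $|w_n/w_{n-1}-1|\le\varepsilon$ whenever $n-1,n\in\mathcal I$;
\item[(b)] $\psi_n\asymp\tau_md_{n,m}^{\alpha-1}$ and $w_n\asymp\tau_nd_{p,n}^{\alpha-1}$ for $m\le n\le p$;
\item[(c)] $(B\psi)_n\ge0$ and $(B^{T}w)_n\ge0$ for $m\le n\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m'=m-J$ and $p'=p+J$, and define $\psi_n=P_{n,m'}$ and $w_n=P_{p',n}$ for $n\in\mathcal I$.
We choose $J$ first and $\delta$ afterwards. In particular, we may assume that any $J+1$ consecutive steps of the block differ by a factor of at most $2$.

For $n\in\mathcal I$, the mesh condition bounds $\tau_n/d_{n,m'}$ and $\tau_n/d_{p',n}$ by $K/(J-L)$.
Hence Lemma~\ref{lem:P}, used with a sufficiently small tolerance, gives positivity and (a) when $J$ is large and $\delta$ is small.
It also gives (b), since $d_{n,m'}\le(2J+1)d_{n,m}$ and $d_{p',n}\le(2J+1)d_{p,n}$.

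For (c), let $m\le n\le p$. Since $(BP)_{n,m'}=0$,
\[
 (B\psi)_n=\sum_{j=m'}^{m-L-1}(-B_{n,j})P_{j,m'} .
\]
Here $n-j>L\ge K$, so $-B_{n,j}\asymp\tau_jd_{n,j}^{-1-\alpha}$ by \eqref{eq:reg2} and \eqref{eq:size}.
Let $J_*=J_{1/2}$ and split the sum at $j_*=m'+J_*$.
For $j\ge j_*$ we have $P_{j,m'}\ge\frac12\tau_{m'}g_\alpha(d_{j,m'})$ and $d_{n,j}\le d_{n,j_*}$.
For $j<j_*$ we have $|P_{j,m'}|\le C_0\tau_{m'}g_\alpha(d_{j,m'})$ and $d_{n,j}\ge d_{n,j_*}$. Therefore
\begin{equation}\label{eq:bracket}
 (B\psi)_n\ge\tau_{m'}^{1+\alpha}d_{n,j_*}^{-1-\alpha}\,\Sigma_J,\qquad
 \Sigma_J:=c\sum_{i=J_*+1}^{J-L}i^{\alpha-1}-C\sum_{i=1}^{J_*}i^{\alpha-1},
\end{equation}
where $c$ and $C$ do not depend on $J$.
Likewise $(PB)_{p',n}=0$, and splitting at $i_*=p'-J_*$ gives
\[
 (B^Tw)_n=\sum_{i=p+L+1}^{p'}P_{p',i}(-B_{i,n})\ge\tau_n\tau_{p'}^{\alpha}d_{i_*,n}^{-1-\alpha}\,\Sigma_J .
\]
Since $\Sigma_J\to\infty$ as $J\to\infty$, (c) holds for large $J$.
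\end{proof}

\subsection{Local coercivity}

Condition \eqref{eq:P} implies that finitely many weights already compensate for those of the wrong sign.

\begin{lemma}\label{lem:local}
There are an integer $L\ge K$ and $\gamma>0$ such that every finitely supported sequence $(y_i)_{i\in\mathbb Z}$ in $H$ satisfies
\[
 \sum_{n\in\mathbb Z}\sum_{k=1}^L(-b_k)\|y_{n-k+1}+\dots+y_n\|^2\ge2\gamma\sum_i\|y_i\|^2 .
\]
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to find $L$ such that
\[
 \sigma_L(\theta)=\sum_{k=1}^L(-b_k)\,|1+e^{\ii\theta}+\dots+e^{\ii(k-1)\theta}|^2
\]
is positive on $[-\pi,\pi]$. These continuous functions increase with $L$ for large $L$.
For $\theta\ne0$ they converge to $\re b(e^{\ii\theta})/(1-\cos\theta)>0$, because $\sum_kb_k=0$.
For $\theta=0$ they converge to $\sum_k(-b_k)k^2=+\infty$.
The open sets $\{\sigma_L>0\}$ eventually increase and cover a compact interval, so one of them is the whole interval.
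\end{proof}

\subsection{The weighted energy identity}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Take $L$ and $\gamma$ from Lemma~\ref{lem:local}. For a small $\varepsilon$ to be fixed below, take $J$, $\delta$, $\psi$, $w$ from Lemma~\ref{lem:super}.
On $\mathcal I$ set
\[
 v_n=u_n/\psi_n,\qquad \mu_n=\tau_mw_n/\psi_n,\qquad \pi_n=\tau_n^{-\alpha}w_n\psi_n .
\]
By (b), $\mu_n$ has the required size.
From $2\ip{v_j}{v_n}=\|v_n\|^2+\|v_j\|^2-\|v_n-v_j\|^2$ we obtain
\begin{equation}\label{eq:identity}
\begin{split}
 \frac2{\tau_m}\sum_n\mu_n\ip{(Bu)_n}{u_n}
 ={}&\sum_{n=m}^p\bigl(w_n(B\psi)_n+\psi_n(B^Tw)_n\bigr)\|v_n\|^2\\
 &+\sum_{n,j\in\mathcal I}w_n(-B_{n,j})\psi_j\|v_n-v_j\|^2 .
\end{split}
\end{equation}
The first sum is nonnegative by (c). In the second, the terms with $n-j>L$ are nonnegative by \eqref{eq:reg2}.

For the remaining terms put $y_i=\sqrt{\pi_i}\,(v_i-v_{i-1})$ for $m\le i\le p+1$, and $y_i=0$ otherwise.
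Let $1\le k\le L$ and $n,n-k\in\mathcal I$. By (a) and \eqref{eq:reg1},
\[
 w_n(-B_{n,n-k})\psi_{n-k}=\pi_n\bigl(-b_k+O(\varepsilon)\bigr),\qquad
 \sqrt{\pi_n}\,(v_n-v_{n-k})=\sum_{i=n-k+1}^n\bigl(1+O(\varepsilon)\bigr)y_i ,
\]
with constants depending only on $b$ and $L$.
If $[n-k+1,n]$ meets $[m,p+1]$, then both $n$ and $n-k$ lie in $\mathcal I$, so no nonzero term of the sum in Lemma~\ref{lem:local} is missing.
The remaining terms therefore add up to
\[
 \sum_{n\in\mathbb Z}\sum_{k=1}^L(-b_k)\|y_{n-k+1}+\dots+y_n\|^2+O(\varepsilon)\sum_i\|y_i\|^2 .
\]
Fix $\varepsilon$ so small that this is at least $\gamma\sum_i\|y_i\|^2$.
Since $v_{p+1}=0$, (a) and (b) give
\[
 \tau_m\|y_{p+1}\|^2=\tau_m\pi_{p+1}\psi_p^{-2}\|u_p\|^2\asymp d_{p,m}^{1-\alpha}\|u_p\|^2 .
\]
This proves \eqref{eq:pos}.
\end{proof}

\section{Standard discretization schemes}\label{sec:schemes}

\subsection{Fractional backward differentiation formulas}

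The fractional BDF$q$ method \cite{Lubich}, $1\le q\le6$, is the convolution scheme of
\[
 b(\zeta)=\Delta_q(\zeta)^\alpha,\qquad\Delta_q(\zeta)=\sum_{l=1}^q\frac{(1-\zeta)^l}{l}.
\]
The polynomial $\Delta_q(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$ and equals $1$ at $\zeta=1$.
Thus $b$ is $(1-\zeta)^\alpha$ times a function analytic on the closed disk, and it is admissible by Darboux's method \cite[Chapter VI]{FS}.
Already for $q=2$ we have $b_2=(3/2)^\alpha\alpha(8\alpha-5)/9$, so complete positivity fails for $\alpha>5/8$.

On the unit circle without $1$, $\sup|\arg\Delta_q|=\pi-\vartheta_q$, where $\vartheta_q$ is the stability angle of BDF$q$. For $q\ge3$ the supremum is attained.
The angles are $90^\circ$, $90^\circ$, and approximately $86.03^\circ$, $73.35^\circ$, $51.84^\circ$, $17.84^\circ$ \cite[Section V.2]{HW}.
Theorems~\ref{thm:gron} and~\ref{thm:nec} give a complete answer.

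\begin{corollary}
Fractional BDF1 and BDF2 satisfy \eqref{eq:gron} for all $0<\alpha<1$.
For $q=3,4,5,6$, fractional BDF$q$ satisfies it if and only if
\[
 \alpha<\frac{\pi}{2(\pi-\vartheta_q)}\approx0.958,\ \ 0.844,\ \ 0.702,\ \ 0.555,\quad\text{respectively}.
\]
\end{corollary}

\subsection{The L2 formulas and formulas of arbitrary order}\label{subsec:interp}

Let $\cD u_n=(D_0^\alpha\Pi_nu)(t_n)$, where $\Pi_nu$ is a piecewise polynomial interpolant.
In the \emph{backward L$q$ formula}, $\Pi_nu$ interpolates on $I_j$ at the nodes $t_{\max\{j-q,0\}},\dots,t_j$.
The case $q=1$ is L1, and $q=2$ is the formula of \cite{GSZ}.
The \emph{forward L2 formula} \cite{LX,K21} uses $t_{j-1},t_j,t_{j+1}$ on $I_j$ for $j<n$, and the backward stencil on $I_n$.

We also define a \emph{stabilized L$q$ formula}. Given $\Lambda>0$ and an integer $M\ge1$, let
\[
 \Phi_M(\zeta)=\frac1M\sum_{l=1}^M\zeta^l,\qquad
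 \sum_i\gamma_i\zeta^i=\Bigl(\frac{1-\Phi_M(\zeta)}{1-\zeta}\Bigr)^q .
\]
The latter is a polynomial with nonnegative coefficients. To the backward formula we add the divided differences
\begin{equation}\label{eq:stab}
 \Lambda\,(q+1)!\,\tau_n^{q+1-\alpha}\sum_i\gamma_i\,u[t_{n-i-q-1},\dots,t_{n-i}],
\end{equation}
omitting those that involve a negative index.

\begin{proposition}\label{prop:interp}
Each of these formulas has an admissible symbol. On a mesh satisfying Assumption~\ref{ass}(i), it satisfies (ii) after $K$ is enlarged.
For every $\delta>0$ there is $\delta'>0$ such that, if at most $n_1$ step ratios lie outside $[1-\delta',1+\delta']$, the formula is $(\delta,n_0)$-regular, with $n_0$ depending only on $n_1$ and the formula.
\end{proposition}

On a graded mesh the step ratios depend only on $n$ and $r$ and tend to $1$. Hence $n_1$ is bounded independently of $N$ and $T$.

\begin{proof}
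Let $\nu=-g_{1-\alpha}'$. Integration by parts gives
\begin{equation}\label{eq:marchaud}
 (D_0^\alpha\Pi_nu)(t_n)=g_{1-\alpha}(t_n)(u_n-u_0)+\int_0^{t_n}\nu(t_n-s)\bigl(u_n-\Pi_nu(s)\bigr)\,ds .
\end{equation}
On $I_j$, $\Pi_nu$ differs from the linear interpolant by a combination of the increments $u_i-u_{i-1}$ with $|i-j|\le q$. The coefficients are bounded by $C(t_j-s)/\tau_j$, because the step ratios are bounded. Also
\begin{equation}\label{eq:nuint}
 \int_{I_j}\nu(t_n-s)\frac{t_j-s}{\tau_j}\,ds\le C\tau_jd_{n,j}^{-1-\alpha},\qquad j\le n .
\end{equation}
This proves the second bound in (ii).
The cardinal function of $t_n$ increases from $0$ to $1$ on $I_n$ and is nonpositive before $t_{n-1}$. By \eqref{eq:marchaud}, $c^n_0\ge g_{1-\alpha}(\tau_n)$.
The term \eqref{eq:stab} changes a fixed number of the latest weights by $O(\tau_n^{-\alpha})$ and does not decrease $c_0^n$. Thus (ii) holds.

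Let $q_*$ exceed the width of all stencils, including that of \eqref{eq:stab}.
For $q_*<j<n-q_*$ we have $-B_{n,j}=\int\nu(t_n-s)\varphi_j(s)\,ds$, where the cardinal function $\varphi_j$ is bounded and supported in $[t_{j-2},t_{j+q}]$. By (i),
\begin{equation}\label{eq:far}
 -B_{n,j}=\nu(d_{n,j})\Bigl(\int\varphi_j+O\Bigl(\frac{\tau_j}{n-j}\Bigr)\Bigr).
\end{equation}
On a uniform mesh the $\varphi_j$ are translates that sum to one, so $\int\varphi_j=\tau$. Moreover $b_{n-j}:=\tau^\alpha B_{n,j}$ depends only on $n-j$ for $j>q_*$.
Then \eqref{eq:far} gives the required expansion of $b_k$. Letting $n\to\infty$ in $\sum_jB_{n,j}=c^n_{n-1}$ gives $\sum_kb_k=0$.

Now take a block at distance more than $q_*$ from the index $0$ and from all exceptional ratios.
For small $\delta'$, continuity gives $\int\varphi_j\ge\tau_j/2$. Hence \eqref{eq:reg2} holds with a constant independent of $\delta$.
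By \eqref{eq:size} and (i), $\tau_n^\alpha B_{n,n-k}$ and $b_k$ are both $O(k^{-1-\alpha})$, so \eqref{eq:reg1} needs to be checked for only finitely many $k$.
For each of them, $\tau_n^\alpha B_{n,n-k}$ is a continuous function of finitely many step ratios. The block is therefore $\delta$-regular if $\delta'$ is small.
At most $(2q_*+1)(n_1+1)$ indices lie outside such blocks.
\end{proof}

\begin{proposition}\label{prop:P}
Let $0<\alpha<1$. The L1 formula and both L2 formulas satisfy \eqref{eq:P}.
For every $q$, the stabilized L$q$ formula satisfies \eqref{eq:P} for suitable $\Lambda$ and $M$.
\end{proposition}

\begin{proof}
We use $\re b(e^{\ii\theta})=\sum_{k\ge1}(-b_k)(1-\cos k\theta)$.
For L1, $-b_k=p_k:=\int_0^\infty\nu(x)(1-|x-k|)_+\,dx$, and $p_k\ge\nu(k)>0$ by convexity.

For L2 put $\xi_i=\int_0^1\nu(i+y)y(1-y)\,dy$, which is a decreasing sequence.
On a unit interval, the quadratic interpolant equals the linear one minus $\frac12y(1-y)$ times the second difference over the stencil. Hence \eqref{eq:marchaud} gives
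\[
 -b_k=p_k-\tfrac12(\hat\xi_{k-1}-2\hat\xi_k+\hat\xi_{k+1}),\qquad k\ge1,\quad\hat\xi_0=0 .
\]
In the backward case $\hat\xi_k=\xi_{k-1}$. In the forward case $\hat\xi_1=\xi_0+\xi_1$, and $\hat\xi_k=\xi_k$ for $k\ge2$.
In both cases $\hat\xi_k$ decreases for $k\ge1$, and $\hat\xi_1\le\xi_0+\xi_1\le p_1$.
For $k\ge3$ we have $\hat\xi_{k-1}\le\xi_{k-2}\le\nu(k-2)/6\le\frac32\nu(k)$, so $-b_k\ge\nu(k)/4>0$. Furthermore,
\[
 -b_1=p_1+\hat\xi_1-\tfrac12\hat\xi_2>0,\qquad
 -b_1-4b_2=p_1-\hat\xi_1+4p_2+\tfrac72\hat\xi_2-2\hat\xi_3>0 .
\]
Since $0\le1-\cos2\theta\le4(1-\cos\theta)$, condition \eqref{eq:P} follows.

Finally, let $b$ be the backward L$q$ symbol. The stabilized symbol is $b+\Lambda(1-\zeta)(1-\Phi_M)^q$.
By \eqref{eq:Lip}, $\re b\ge c|1-\zeta|^\alpha$ near $\zeta=1$.
We can therefore fix $\Lambda$ so that $\re\bigl(b+\Lambda(1-\zeta)\bigr)\ge c|1-\zeta|^\alpha$ on the whole unit circle. There,
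\[
 \bigl|(1-\zeta)\bigl((1-\Phi_M)^q-1\bigr)\bigr|\le2^q\min\{|1-\zeta|,2/M\}\le2^q(2/M)^{1-\alpha}|1-\zeta|^\alpha .
\]
Thus \eqref{eq:P} holds for large $M$.
\end{proof}

\subsection{Runge--Kutta convolution quadrature}

Consider a $q$-stage Runge--Kutta method with invertible matrix $\mathsf A$ and positive weights $\omega=(\omega_i)$ that sum to one.
Assume that it is algebraically stable and strongly damping, that is,
\begin{equation}\label{eq:algstab}
 \operatorname{diag}(\omega)\mathsf A+\mathsf A^T\operatorname{diag}(\omega)-\omega\omega^T\text{ is positive semidefinite},\qquad|R|<1,
\end{equation}
where $R=1-\omega^T\mathsf A^{-1}\one$. All Radau IIA and Lobatto IIIC methods qualify \cite[Sections IV.5 and IV.12]{HW}.
Following \cite{LO}, set
\[
 \Delta(\zeta)=\Bigl(\mathsf A+\frac{\zeta}{1-\zeta}\one\omega^T\Bigr)^{-1}
 =\mathsf A^{-1}-\frac{\zeta\,\mathsf A^{-1}\one\omega^T\mathsf A^{-1}}{1-R\zeta},\qquad
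 \Delta^\alpha=\sum_k\mathsf B_k\zeta^k,\quad\Delta^{-\alpha}=\sum_k\mathsf P_k\zeta^k .
\]
On a uniform mesh, the discrete derivative of stage vectors $U_n=(U_n^i)\in H^q$ is
\[
 \cD U_n=\tau^{-\alpha}\sum_{j=1}^n\mathsf B_{n-j}(U_j-\one u_0).
\]

\begin{theorem}\label{thm:RK}
Assume \eqref{eq:algstab}, $0<\alpha<1$ and $\lambda\ge0$.
Suppose that $\ip{(\cD U_n)^i}{U_n^i}+\lambda\|U_n^i\|^2\le f_n\|U_n^i\|+h_n$ for all $n$ and $i$.
Then $\max_i\|U_n^i\|$ is bounded by the right side of \eqref{eq:gron}, with $C_*$ depending only on $\alpha$ and the method.
\end{theorem}

\begin{proof}
By scaling we may take $\tau=1$. Give $\C^q$ and $H^q$ the inner product with weights $\omega_i$.

\emph{Step 1: the symbol.}
For $|\zeta|\le1$ with $\zeta\ne1$ we have $\re\frac{\zeta}{1-\zeta}\ge-\frac12$.
By \eqref{eq:algstab}, $\Delta(\zeta)$ is then invertible and accretive. By continuity $\Delta(1)$ is accretive too.
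An accretive matrix satisfies
\[
 \Delta^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^{\alpha-1}\Delta(s+\Delta)^{-1}ds,\qquad
 \re\ip{\Delta(s+\Delta)^{-1}x}{x}\ge\|\Delta(s+\Delta)^{-1}x\|^2 .
\]
Hence
\begin{equation}\label{eq:RKpos}
 \re\ip{\Delta(\zeta)^\alpha x}{x}>0\quad\text{whenever }|\zeta|\le1\text{ and }\Delta(\zeta)x\ne0 .
\end{equation}
The matrix $\Delta(1)$ is a rank-one perturbation of $\mathsf A^{-1}$, and $\Delta(1)\one=0$, $\omega^T\Delta(1)=0$, $\omega^T\Delta'(1)\one=-1$.
So $0$ is a simple eigenvalue, and it continues analytically as $(1-\zeta)+O((1-\zeta)^2)$.
Near $\zeta=1$ we therefore have $\Delta^{\pm\alpha}=(1-\zeta)^{\pm\alpha}X_\pm(\zeta)+Y_\pm(\zeta)$, with $X_\pm$, $Y_\pm$ analytic and $X_\pm(1)=\one\omega^T$.
At all other points of the closed disk $\Delta^{\pm\alpha}$ is analytic. Darboux's method gives
\begin{equation}\label{eq:RKasym}
 \mathsf B_k=\frac{k^{-1-\alpha}}{\Gamma(-\alpha)}\one\omega^T+O(k^{-2-\alpha}),\qquad
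 \mathsf P_k=g_\alpha(k)\one\omega^T+O(k^{\alpha-2}).
\end{equation}
Also $\sum_k\mathsf B_k\one=0$ and $\sum_k\omega^T\mathsf B_k=0$.

\emph{Step 2: local coercivity.}
Order the pairs $(n,i)$ lexicographically, and let $y_n^i$ be the increment of a sequence $v$ from the preceding pair to $(n,i)$.
We claim that, for all large $L$, there is $\gamma>0$ with
\begin{equation}\label{eq:RKlocal}
 \sum_n\sum_{k=0}^L\sum_{i,l}(-\omega_i\mathsf B_k^{il})\|v_n^i-v_{n-k}^l\|^2\ge2\gamma\sum_{n,i}\|y_n^i\|^2
\end{equation}
whenever $y$ is finitely supported.
For a unit vector $y\in\C^q$, let $\sigma_L(\theta,y)$ be the term $n=0$ on the left, evaluated at a sequence with increments $y_n=e^{-\ii n\theta}y$.
By Parseval's identity it suffices to show that $\sigma_L>0$ everywhere.
The functions $\sigma_L$ are continuous on a compact set, and by \eqref{eq:RKasym} they eventually increase with $L$.

If $\theta\ne0$ or $\sum_iy^i=0$, we can take $v_n=e^{-\ii n\theta}x$ with $\Delta(e^{\ii\theta})x\ne0$.
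Expanding the squares shows that $\sigma_L\to2\re\ip{\Delta(e^{\ii\theta})^\alpha x}{x}$, which is positive by \eqref{eq:RKpos}.
Otherwise $v_0^i-v_{-k}^l=k\sum_jy^j+O(1)$, and $\sigma_L\to+\infty$.
The covering argument of Lemma~\ref{lem:local} now proves \eqref{eq:RKlocal}.

\emph{Step 3: weighted positivity.}
Regard $B=(\mathsf B_{n-j})$ as a scalar matrix indexed by pairs.
Take $L$ so large that \eqref{eq:RKlocal} holds and all entries of $-\mathsf B_k$ are comparable to $k^{-1-\alpha}$ for $k>L$.
On $[m-L,p+L]$ put $\psi_n=\mathsf P_{n-m+J}\one$ and $w_n=\mathsf P_{p+J-n}^T\omega$, and let both vanish elsewhere. By \eqref{eq:RKasym}, for $J\ge2L$,
\[
 \psi_n^i=g_\alpha(n-m+J)\bigl(1+O(J^{-1})\bigr),\qquad w_n^i=\omega_i\,g_\alpha(p+J-n)\bigl(1+O(J^{-1})\bigr).
\]
The components of $\mathsf P_k\one$ and $\mathsf P_k^T\omega$ are $O((k+1)^{\alpha-1})$, and they are at least $ck^{\alpha-1}$ for large $k$.
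Thus the splitting in \eqref{eq:bracket} applies to each component. It gives $B\psi\ge0$ and $B^Tw\ge0$ on $[m,p]$ for large $J$.

Identity \eqref{eq:identity} holds for any index set. Apply it to the pairs, with $v_n^i=U_n^i/\psi_n^i$, and discard the same nonnegative terms as before.
Multiply the increments of $v$ at level $n$ by $\bigl(g_\alpha(n-m+J)g_\alpha(p+J-n)\bigr)^{1/2}$ and call the result $y$.
The remaining terms equal the left side of \eqref{eq:RKlocal}, taken at these increments $y$, up to $O(J^{-1})\sum\|y_n^i\|^2$.
For large $J$ they are at least $\gamma\sum\|y_n^i\|^2$.
Since $v_{p+1}=0$, each $-v_p^i$ is a sum of at most $q$ increments.
This proves \eqref{eq:pos} with the stage weights $\mu_n^i=w_n^i/\psi_n^i\asymp d_{p,n}^{\alpha-1}d_{n,m}^{1-\alpha}$.

\emph{Step 4: conclusion.}
The construction in Lemma~\ref{lem:linearize}, applied to each stage, gives operators $\cA_n=\operatorname{diag}(\cA_n^i)$. These satisfy \eqref{eq:accretive} for any positive stage weights.
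By \eqref{eq:RKpos} at $\zeta=0$, $\|(\mathsf B_0+\cA_n)^{-1}\|\le C/(1+\lambda)$.
By Step 1, $\|\mathsf B_k\|\le C(k+1)^{-1-\alpha}$ and $\|\sum_{k<n}\mathsf B_k\one\|\le Cn^{-\alpha}$.
These are the bounds \eqref{eq:size} in $H^q$.
The proofs of Theorems~\ref{thm:res} and~\ref{thm:gron} use $B$ only through \eqref{eq:size}, \eqref{eq:pos} and triangularity in the level index. They therefore apply in $H^q$.
\end{proof}

\section{Decay-preserving estimates for nonlinear subdiffusion}\label{sec:appl}

\subsection{Model problem and long-time stability}

We return to \eqref{eq:model}, where $F(t,\cdot)$ may be defined only on a subset of $H$.
One example in $L^2(\Omega)$, with Dirichlet conditions, is
\[
 F(t,u)=-\Delta u+\mathbf v(x,t)\cdot\nabla u-\kappa u+u^3-f(x,t),\qquad\nabla\cdot\mathbf v=0 .
\]
Here $\lambda=\lambda_1-\kappa$, where $\lambda_1$ is the first eigenvalue of $-\Delta$ and $\kappa\le\lambda_1$.
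Other examples are the $p$-Laplacian, elliptic operators with coefficients that are rough in time, and Galerkin discretizations of all of these.
The scheme is
\begin{equation}\label{eq:scheme}
 \cD u_n+F(t_n,u_n)=0 .
\end{equation}
If $F(t_n,\cdot)$ is maximal monotone, each step has a unique solution by Minty's theorem, because $c_0^n>0$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:res}, any two solutions of \eqref{eq:scheme} satisfy
\[
 \|u_n-v_n\|\le C_*E_\alpha(-\lambda t_n^\alpha)\|u_0-v_0\| .
\]
Suppose instead of monotonicity that $\ip{F(t,v)}{v}\ge\lambda\|v\|^2-a$, with $\lambda>0$ and $a\ge0$. Then every solution satisfies
\[
 \|u_n\|\le C_*\bigl(E_\alpha(-\lambda t_n^\alpha)\|u_0\|+\sqrt{a/\lambda}\bigr).
\]
Both statements also hold for the stage values of the methods in Theorem~\ref{thm:RK}.
\end{corollary}

\begin{proof}
In the first case $u_n-v_n$ satisfies \eqref{eq:ineq} with $f=h=0$. In the second, $u_n$ satisfies it with $f=0$ and $h=a$. Apply Theorem~\ref{thm:gron} or~\ref{thm:RK}.
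\end{proof}

\subsection{Error estimates on graded meshes}

Let $t_n=T(n/N)^r$ with $r\ge1$, and put $\bar q=q+1-\alpha$. Define
\[
 \mathcal E_n=n^{-r}\ \text{ if }r<\bar q,\qquad
 \mathcal E_n=n^{-\bar q}(1+\log n)\ \text{ if }r=\bar q,\qquad
 \mathcal E_n=n^{-\bar q}\ \text{ if }r>\bar q .
\]

\begin{theorem}\label{thm:err}
Let $u\in C([0,T];H)\cap C^{q+1}((0,T];H)$ solve \eqref{eq:model}, and assume that $\|u^{(l)}(t)\|\le M_ut^{\alpha-l}$ for $1\le l\le q+1$.
Let $u_n$ solve \eqref{eq:scheme} with one of the formulas of degree $q$ in Proposition~\ref{prop:P}.
Then $e_n=u_n-u(t_n)$ satisfies
\begin{equation}\label{eq:err}
 \|e_n\|\le CE_\alpha(-\lambda t_n^\alpha)\|e_0\|
 +CM_ut_n^\alpha\biggl[\frac{\mathcal E_n}{(1+\lambda t_n^\alpha)^2}+\frac{n^{-r(1+\alpha)}+n^{-\bar q}}{1+\lambda t_n^\alpha}\biggr].
\end{equation}
The constant depends only on $\alpha$, $r$ and the formula.
\end{theorem}

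\begin{proof}
Let $\eta_n=\cD u(t_n)-D_0^\alpha u(t_n)$, and note that $\tau_j\asymp t_j/j$. We have
\[
 \|\Pi_nu(s)-u(s)\|\le CM_u\,t_j^\alpha j^{-q-1}\,\frac{t_j-s}{\tau_j},\qquad s\in I_j .
\]
For $j>q$ this is the usual interpolation estimate.
For $j\le q$, both $u(s)$ and $\Pi_nu(s)$ lie within $CM_ut_j^\alpha(t_j-s)/\tau_j$ of $u(t_j)$.
By \eqref{eq:marchaud} and \eqref{eq:nuint}, the interpolation error contributes to $\|\eta_n\|$ at most
\[
 CM_u\sum_{j=1}^n\tau_jd_{n,j}^{-1-\alpha}t_j^\alpha j^{-q-1}
 \le CM_u\Bigl(n^{-r(1+\alpha)}\sum_{j\le n/2}j^{r(1+\alpha)-q-2}+t_n^\alpha n^{-q-1}\tau_n^{-\alpha}\Bigr).
\]
The term \eqref{eq:stab}, if present, is also $O(M_ut_n^\alpha n^{-q-1}\tau_n^{-\alpha})$. This follows from the bound on $u^{(q+1)}$, except for the finitely many $n$ whose stencil contains $t_0$; there it follows from $\|u(t)-u(0)\|\le CM_ut^\alpha$. Consequently
\[
 \|\eta_n\|\le CM_u\bigl(n^{-r(1+\alpha)}+n^{-\bar q}\bigr).
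\]

By monotonicity of $F$, the error satisfies \eqref{eq:ineq} with $f_n=\|\eta_n\|$ and $h_n=0$.
Theorem~\ref{thm:gron} applies by Propositions~\ref{prop:interp} and~\ref{prop:P}.
For $m\le n/2$ we have $Q^\lambda_{n,m}\le C\tau_m\phi_2(t_n)$, and
\[
 \sum_{m\le n}\tau_m\|\eta_m\|\le CM_ut_nn^{-r}\sum_{m\le n}\bigl(m^{-1-r\alpha}+m^{r-1-\bar q}\bigr)\le CM_ut_n\mathcal E_n .
\]
This gives the first term in the bracket of \eqref{eq:err}.
The indices $m>n/2$ give the second, because $\sum_mQ^\lambda_{n,m}\le Ct_n^\alpha/(1+\lambda t_n^\alpha)$.
\end{proof}

\subsection{Discussion}

If $e_0=0$ and $r\ge\bar q/\alpha$, then \eqref{eq:err} gives $\max_n\|e_n\|\le CM_uT^\alpha N^{-(q+1-\alpha)}$.
No Lipschitz constant or time regularity of $F$ enters, other than through $M_u$.
On a uniform mesh, $n^{-\alpha}(1+\lambda t_n^\alpha)\le1+\lambda\tau^\alpha$. For either L2 formula and $e_0=0$ we therefore obtain
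\[
 \|e_n\|\le CM_u\biggl[(1+\lambda\tau^\alpha)\frac{\tau\,t_n^{\alpha-1}}{(1+\lambda t_n^\alpha)^2}
 +\frac{\tau^{3-\alpha}t_n^{2\alpha-3}}{1+\lambda t_n^\alpha}\biggr]
\]
for every stepsize. Dissipation damps the first-order term more strongly than the high-order term, which is the mechanism proposed in \cite{ZZZ}.
Problems with $\lambda<0$, such as the Allen--Cahn equation, are covered on finite intervals by Corollary~\ref{cor:growth}.

The results have three limitations.
First, $\delta$ and $C_*$ are not explicit, and we do not claim that they are uniform as $\alpha\to1$.
Second, the mesh hypotheses exclude geometric meshes and meshes with unboundedly many large changes of stepsize. In particular, they do not contain all the quasi-uniform meshes that \cite{LLZ} allows for completely positive schemes.
Third, the method uses the Hilbert space structure and gives no maximum-norm estimates in space.

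\appendix
\section{Proof of Lemma~\ref{lem:P}}\label{app}

All matrices are restricted to a $\delta$-regular block. Limits as $\delta\to0$ are uniform over all discretizations with the given $b$ and $K$.
We use $Q=(Q^0_{n,m})$ as an approximate inverse of $B$.

\emph{Step 1: a matrix algebra.}
Let $\cW$ be the space of sequences $(x_k)_{k\ge0}$ with $\sum|x_k|<\infty$ and $kx_k\to0$, normed by $\|x\|_\cW=\sum|x_k|+\sup k|x_k|$.
It is closed under convolution, $\|x*y\|_\cW\le\|x\|_\cW\|y\|_\cW$, and finite sequences are dense in it.
Sequences that tend to zero termwise and are dominated by a fixed element of $\cW$ tend to zero in norm.

For a lower triangular matrix $X$ put
\[
 [X]_k=\sup_{n-m=k}|X_{n,m}|\,\bar\tau_{n,m}/\tau_m,\qquad\|X\|_\cW=\|[X]\|_\cW,
\]
where an empty supremum is zero.
For $m\le j\le n$ we have $\bar\tau_{n,m}\le\bar\tau_{n,j}+\bar\tau_{j,m}$. Hence $\tau_j\bar\tau_{n,m}\le2K\bar\tau_{n,j}\bar\tau_{j,m}$, and
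\begin{equation}\label{eq:algebra}
 [XY]\le2K\,[X]*[Y].
\end{equation}
We also have
\begin{equation}\label{eq:module}
 |(QX)_{n,m}|\le C\|X\|_\cW\,\tau_md_{n,m}^{\alpha-1}.
\end{equation}
To see this, let $d=d_{n,m}$. If $d_{n,j}\ge d/2$, then $Q_{n,j}|X_{j,m}|\le C\tau_md^{\alpha-1}[X]_{j-m}$, since $Q_{n,j}\le C\tau_jd_{n,j}^{\alpha-1}$.
For the other $j$ we have $d_{j,m}\ge d/2$, so $|X_{j,m}|\le2\|X\|_\cW\tau_m/d$, while $\sum_{j=m}^nQ_{n,j}=g_{1+\alpha}(d)$.

\emph{Step 2: consistency.}
Let $\Theta=BQ$. We claim that
\begin{equation}\label{eq:Theta}
 [\Theta]_k\le C\bigl((k+1)^{-1-\alpha}+(k+1)^{\alpha-2}\bigr).
\end{equation}
For $k\le1$ this follows from \eqref{eq:size}. Let $k=n-m\ge2$, and consider
\[
 y(t)=g_{1+\alpha}(t-t_{m-1})-g_{1+\alpha}(t-t_m).
\]
Then $y(t_j)=Q_{j,m}$ and $D_0^\alpha y(t_n)=0$, so
\[
 \Theta_{n,m}=\sum_{j=m}^n\int_{I_j}\bigl(c^n_{n-j}-g_{1-\alpha}(t_n-s)\bigr)y'(s)\,ds .
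\]
We have $|y'|\le C\tau_md_{j,m}^{\alpha-2}$ on $I_j$ for $j\ge m+2$, and $\int_{I_m\cup I_{m+1}}|y'|\le C\tau_m^\alpha$.
Use \eqref{eq:cg} for $j<n$, and $\int_{I_n}|c_0^n-g_{1-\alpha}(t_n-s)|\,ds\le C\tau_n^{1-\alpha}$ for $j=n$. With $d=d_{n,m}$,
\[
 |\Theta_{n,m}|\le C\tau_m\sum_{j=m}^n\tau_j^2d_{n,j}^{-1-\alpha}d_{j,m}^{\alpha-2}
 \le C\tau_m\Bigl(d^{\alpha-2}\sum_j\tau_j^2d_{n,j}^{-1-\alpha}+d^{-1-\alpha}\sum_j\tau_j^2d_{j,m}^{\alpha-2}\Bigr).
\]
The mesh condition gives $\tau_j\le K\bar\tau_{n,m}$, $\tau_j/d_{n,j}\le K/(n-j+1)$ and $\tau_j/d_{j,m}\le K/(j-m+1)$.
The last two sums are therefore at most $C\bar\tau_{n,m}^{1-\alpha}$ and $C\bar\tau_{n,m}^{\alpha}$, respectively.
Since $d=(k+1)\bar\tau_{n,m}$, this proves \eqref{eq:Theta}.

\emph{Step 3: the uniform mesh.}
Let $a_k=g_{1+\alpha}(k+1)-g_{1+\alpha}(k)$ and $\vartheta=b*a$. We identify sequences with their power series.
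Step 2, applied to the convolution scheme of $b$, shows that $\vartheta\in\cW$.

For $|\zeta|\le1$ with $\zeta\ne1$, we have $\re b(\zeta)>0$ by \eqref{eq:P} and the minimum principle.
Since $a_k$ decreases strictly to zero, the function
\[
 (1-\zeta)a(\zeta)=\sum_{k\ge1}(a_{k-1}-a_k)(1-\zeta^k)
\]
also has positive real part there.
As $\zeta\uparrow1$ we have $a(\zeta)\sim(1-\zeta)^{-\alpha}$, so \eqref{eq:Lip} gives $\vartheta(1)=1$.
Thus $\vartheta$ has no zero in the closed disk. By Wiener's lemma, $\chi=1/\vartheta$ has absolutely summable coefficients, and $\sum_k\chi_k=1$.
The identity $\chi'=-\chi^2\vartheta'$ shows that $k\chi_k\to0$. Hence $\chi\in\cW$.

\emph{Step 4: inversion.}
Define $S_{n,m}=\chi_{n-m}\tau_m/\bar\tau_{n,m}$.
For each fixed $k$, \eqref{eq:reg1} gives $\Theta_{m+k,m}\to\vartheta_k$ and $S_{m+k,m}\to\chi_k$ as $\delta\to0$, uniformly in $m$.
So $[\Theta S-I]$ tends to zero termwise. By \eqref{eq:algebra} and \eqref{eq:Theta}, it is dominated by a fixed element of $\cW$.
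Hence $\|\Theta S-I\|_\cW\to0$, and a Neumann series gives $\|\Theta^{-1}-S\|_\cW\to0$.
Since $P=Q\Theta^{-1}$, the first assertion of the lemma follows from \eqref{eq:module}.

For the second, let $\varepsilon'>0$. Choose $k_0$ such that the part of $\chi$ with $k>k_0$ has $\cW$-norm at most $\varepsilon'$.
For small $\delta$ and $n-m>k_0$, \eqref{eq:module} gives
\[
 \Bigl|P_{n,m}-\sum_{k=0}^{k_0}\chi_k\frac{\tau_m}{\bar\tau_{m+k,m}}\int_{I_{m+k}}g_\alpha(t_n-s)\,ds\Bigr|\le C\varepsilon'\tau_md_{n,m}^{\alpha-1}.
\]
In these integrals, the mesh condition gives
\[
 0\le1-\frac{t_n-s}{d_{n,m}}\le\frac{K(k_0+1)}{n-m+1}.
\]
Therefore the sum, divided by $\tau_mg_\alpha(d_{n,m})$, tends to $\sum_{k\le k_0}\chi_k$ as $\delta\to0$ and $n-m\to\infty$.
This limit lies within $\varepsilon'$ of $1$. Taking $\varepsilon'$ small completes the proof.\qed

\end{document}
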